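\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CK}{C^{4,\alpha}_K}

\title[Bifurcations of the Clifford torus by shooting]{Willmore Bifurcations of the Clifford Torus in Berger Spheres by a Shooting Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

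\begin{abstract}
Rodrigues proved that branches of symmetric Willmore tori issue from the Clifford torus at an explicit sequence of Berger parameters. We give a short proof based on one ordinary differential equation and the implicit function theorem in the plane. It also shows that the new tori are not flat.
\end{abstract}

\maketitle

\section{Introduction}

A closed surface $\Sigma$ in a Riemannian $3$--manifold is called \emph{Willmore} if it is a critical point of
\[
\W(\Sigma)=\int_\Sigma|\mathring A|^2\,d\Sigma,
\]
where $\mathring A$ is the traceless part of its second fundamental form. Our ambient spaces are the Berger spheres $\Sph^3_\tau$, in which the Hopf fibres of the unit sphere $\Sph^3\subset\C^2$ have been given length $2\pi\tau$.

\medskip
The classical examples of Willmore tori in $\Sph^3_\tau$ are \emph{Hopf tori}, that is, preimages of closed curves under the Hopf map. Pinkall \cite{Pin85} for $\tau=1$, and Barros \cite{Bar97} in general, found that the Willmore ones lie over elastic curves. The Clifford torus $|z|=|w|$ is one of them for every $\tau$. Rodrigues \cite{Rod26} recently determined where it bifurcates among tori invariant under the group $K$ generated by the isometries
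\[
(z,w)\mapsto(e^{i\eta}z,e^{-i\eta}w),\quad \eta\in\R,\qquad\text{and}\qquad(z,w)\mapsto(\bar z,\bar w).
\]

\begin{maintheorem}[Rodrigues]
For each integer $m\ge0$, let $\tau_m$ be the positive zero of
\begin{equation}\label{eq:lambda}
\lambda_m(\tau)=16\Big(1+\frac{m^2}{\tau^2}\Big)^2-56m^2-8\tau^2 .
\end{equation}
Then $\tau_0=\sqrt2$ and $1=\tau_1<\tau_2<\cdots\to\infty$. The Clifford torus bifurcates among $K$--invariant Willmore graphs exactly at these parameters, each time along a smooth and locally unique branch. The branches at $\tau_0$ and $\tau_1$ are explicit. The tori that bifurcate at $\tau_m$, $m\ge2$, are not congruent to Hopf tori.
\end{maintheorem}

The full statement is Theorem \ref{thm:main} below. It contains \cite[Theorem 6.2]{Rod26} and the descriptions of the first two branches given there.

\medskip
The proof in \cite{Rod26} derives the first and second variation formulas for arbitrary surfaces in $\Sph^3_\tau$ and computes the whole spectrum of the Clifford torus. It then uses elliptic regularity to apply the Crandall--Rabinowitz theorem in H\"older spaces. Hopf tori are excluded by an energy comparison, the Maximal Torus Theorem and a classification of symmetry groups.

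\medskip
We use none of these. If the symmetry is imposed before varying, the energy becomes an explicit integral in one variable, and \eqref{eq:lambda} is read off from its Taylor expansion. The bifurcation problem becomes two equations for two initial values and the parameter $\tau$. Hopf tori are excluded because they are flat, while the new tori are not. The only analytic tools are Fourier series, the smooth dependence of solutions of ordinary differential equations on their data, and the finite-dimensional implicit function theorem.

\medskip
The ideas we combine have well-known sources. Reducing the Willmore energy to an energy of curves goes back to work on tori of revolution \cite{LS84}, on Hopf tori \cite{Pin85,Bar97}, and on other circle actions on the round sphere \cite{FP90}. For Killing submersions it is due to Barros, Garay and P\'ampano \cite{BGP18}, and Lemma \ref{lem:energy} is an instance of their reduction. Lemma \ref{lem:ode} is a case of Palais' principle of symmetric criticality \cite{Pal79}. Bettiol and Piccione \cite{BP23} used shooting between two points of reflection to bifurcate minimal tori in ellipsoids, where the equation has order two. Dividing by the amplitude is the device of Crandall and Rabinowitz \cite{CR71}. We prove each of these steps in the form needed here.

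\medskip
Section \ref{sec:conv} introduces coordinates. Sections \ref{sec:first} and \ref{sec:second} derive the differential equation and linearize it, and Section \ref{sec:bif} proves the theorem. Section \ref{sec:final}, on which nothing else depends, shows that the same method gives the companion bifurcation theorem of \cite{Rod26}.

\section{Conventions and notations}\label{sec:conv}

The Berger metric is $g_\tau=\langle\cdot,\cdot\rangle+(\tau^2-1)\langle\cdot,V\rangle^2$, where $\langle\cdot,\cdot\rangle$ is the round metric and $V=(iz,iw)$. The field $V$ is Killing, has constant length $\tau$, and is tangent to every Hopf torus. Where $zw\neq0$, write
\[
(z,w)=\big(\cos(\tfrac\pi4+r)\,e^{i\theta},\ \sin(\tfrac\pi4+r)\,e^{i\varphi}\big),\qquad |r|<\tfrac\pi4,\qquad s=\theta+\varphi,\qquad \sigma=\tfrac12(\theta-\varphi).
\]
The square $0\le s,\sigma<2\pi$ covers the torus $\T^2$ of the angles $(\theta,\varphi)$ exactly once. We have $\langle\cdot,V\rangle=\frac12ds-\sin2r\,d\sigma$ and
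\begin{equation}\label{eq:metric}
g_\tau=dr^2+\cos^22r\,d\sigma^2+\tau^2\big(\tfrac12\,ds-\sin2r\,d\sigma\big)^2 .
\end{equation}

The Clifford torus is $\{r=0\}$. By \eqref{eq:metric}, the $r$--lines are unit speed geodesics normal to it, with initial velocity $N=\partial_r$. So, for every $\tau$, the normal graph of a function $f\colon\T^2\to(-\frac\pi4,\frac\pi4)$ is the embedded torus $r=f(\theta,\varphi)$.

The group $K$ acts by translations in $\sigma$ and by $(s,\sigma)\mapsto(-s,-\sigma)$. Hence the graph is $K$--invariant exactly when $f=u(\theta+\varphi)$ with $u$ even and $2\pi$--periodic. Fixing $\alpha\in(0,1)$, we therefore identify the space $\CK$ of $K$--invariant $C^{4,\alpha}$ functions on $\T^2$ with the space of even $2\pi$--periodic $C^{4,\alpha}$ functions on $\R$. For any $2\pi$--periodic $u$ with $|u|<\frac\pi4$, even or not, we set $\Sigma_u=\{r=u(s)\}$.

\section{First variation of invariant tori}\label{sec:first}

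Let $\mu=|\partial_\sigma|$, and define three more functions of $r$ and $\tau$:
\begin{equation}\label{eq:coeff}
\mu^2=1+(\tau^2-1)\sin^22r,\qquad p=\frac1\mu,\qquad q=\frac{\tau\cos2r}{2\mu^2},\qquad b=\frac{\tau(2-\mu^2)}{\mu}.
\end{equation}

\begin{lemma}\label{lem:energy}
In $\Sph^3_\tau$ we have $\W(\Sigma_u)=\pi\int_0^{2\pi}L(\tau,u,u',u'')\,ds$, where
\begin{equation}\label{eq:L}
L=(\kappa^2+4b^2)\,\nu,\qquad \nu=\sqrt{p^2u'^2+q^2},\qquad
\kappa=\frac{pq}{\nu^3}\Big(u''+\Big(\frac{p_r}{p}-\frac{2q_r}{q}\Big)u'^2-\frac{qq_r}{p^2}\Big),
\end{equation}
and the coefficients are evaluated at $r=u(s)$.
\end{lemma}

\begin{proof}
A conformal change of metric rescales the shape operator and adds a multiple of the identity to it, leaving $|\mathring A|^2d\Sigma$ unchanged. So we may compute in $\hat g=\mu^{-2}g_\tau$. Completing the square in \eqref{eq:metric} gives
\begin{equation}\label{eq:hat}
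\hat g=p^2dr^2+q^2ds^2+\omega^2,\qquad \omega=d\sigma-\frac{\tau^2\sin2r}{2\mu^2}\,ds,\qquad d\omega=-2b\,(p\,dr)\wedge(q\,ds).
\end{equation}
Thus $\partial_\sigma$ is a unit Killing field of $\hat g$ with dual form $\omega$, and forgetting $\sigma$ is a Riemannian submersion onto the metric $p^2dr^2+q^2ds^2$. In that metric the curve $s\mapsto(u(s),s)$ has speed $\nu$ and geodesic curvature $\kappa$.

Let $e$ be a unit vector tangent to $\Sigma_u$ and orthogonal to $\partial_\sigma$, and let $n$ be the unit normal. Both are horizontal, so $A(e,e)=\pm\kappa$. The orbits of a unit Killing field are geodesics, so $A(\partial_\sigma,\partial_\sigma)=0$. The Killing equation gives $A(e,\partial_\sigma)=\pm\frac12d\omega(e,n)=\pm b$. Therefore $|\mathring A|^2=\frac12\kappa^2+2b^2$. The area element is $\nu\,ds\,d\sigma$, and it remains to integrate in $\sigma$.
\end{proof}

\begin{lemma}\label{lem:ode}
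Let $u$ be $2\pi$--periodic and of class $C^4$, with $|u|<\frac\pi4$. Then $\Sigma_u$ is Willmore in $\Sph^3_\tau$ if and only if
\begin{equation}\label{eq:EL}
E(\tau,u):=(L_{u''})''-(L_{u'})'+L_u=0 .
\end{equation}
This equation is invariant under $s\mapsto-s$ and can be written as $u''''=F(\tau,u,u',u'',u''')$ with $F$ smooth.
\end{lemma}

\begin{proof}
The coefficients of \eqref{eq:metric} depend only on $r$. So the energy of an arbitrary graph is $\int_{\T^2}\Lambda(\tau,f,Df,D^2f)\,d\theta\,d\varphi$, with no explicit dependence on $\theta$ or $\varphi$. Surfaces near a graph are graphs, so the graph of $f$ is Willmore exactly when the Euler--Lagrange expression $\mathcal E$ of $\Lambda$ vanishes at $f$. For $f=u(\theta+\varphi)$, this expression is a function of $s$ alone. Differentiating the energy in the direction of any smooth periodic $v(s)$ and using Lemma \ref{lem:energy}, we get
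\[
2\pi\int_0^{2\pi}\mathcal E\,v\,ds=\pi\int_0^{2\pi}E\,v\,ds .
\]
Hence $E=2\mathcal E$. Finally, $L$ is even in $u'$, and the coefficient of $u''''$ in $E$ is $L_{u''u''}=2p^2q^2/\nu^5>0$.
\end{proof}

\section{Second variation at the Clifford torus}\label{sec:second}

\begin{lemma}\label{lem:lin}
The function $u=0$ solves \eqref{eq:EL} for every $\tau$. The linearization of $E$ at this solution is $\tau\Lin_\tau$, where
\[
\Lin_\tau v=\frac{16}{\tau^4}\,v''''+\Big(56-\frac{32}{\tau^2}\Big)v''+(16-8\tau^2)\,v .
\]
In particular, $\Lin_\tau\cos ms=\lambda_m(\tau)\cos ms$.
\end{lemma}

\begin{proof}
Put $k=8\tau^2-4$, and let $O_j$ denote terms of order at least $j$ in $(u,u',u'')$. From \eqref{eq:coeff},
\[
p=1+O_2,\qquad q=\frac\tau2\Big(1-\frac k2u^2\Big)+O_3,\qquad b^2=\tau^2\big(1-12(\tau^2-1)u^2\big)+O_3 .
\]
Then \eqref{eq:L} gives
\[
\nu=\frac\tau2\Big(1+\frac{2}{\tau^2}u'^2-\frac k2u^2\Big)+O_3,\qquad \kappa=\frac4{\tau^2}u''+ku+O_2,
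\]
and so
\[
L=2\tau^3+\frac\tau2\Big[\Big(\frac4{\tau^2}u''+ku\Big)^2+8u'^2-(64\tau^4-56\tau^2)u^2\Big]+O_3 .
\]
There is no linear term, so $u=0$ is a solution. The Euler--Lagrange operator of the quadratic term is $\tau\Lin_\tau$, because $8k/\tau^2-8=56-32/\tau^2$ and $k^2-64\tau^4+56\tau^2=16-8\tau^2$.
\end{proof}

\begin{lemma}\label{lem:roots}
Each $\lambda_m$ has exactly one positive zero $\tau_m$, and $\lambda_m'(\tau_m)<0$. The numbers $\tau_m$ are pairwise distinct, $\tau_0=\sqrt2$, and $1=\tau_1<\tau_2<\cdots\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:lambda}, $\lambda_m$ has negative derivative, is positive for small $\tau$, and tends to $-\infty$. This proves the first assertion. With $x=m^2/\tau_m^2$, the equation $\lambda_m(\tau_m)=0$ reads
\[
\tau_m^2=\frac{2(1+x)^2}{1+7x},\qquad\text{so that}\qquad m^2=\frac{2x}{1+7x}\,(1+x)^2 .
\]
By the second formula, $x$ increases strictly and without bound with $m$, and $x=1$ for $m=1$. The right side of the first formula equals $1$ at $x=1$ and is unbounded. It increases for $x\ge1$, since its logarithmic derivative is $(7x-5)/\big((1+x)(1+7x)\big)$. Finally, $\lambda_m(\sqrt2)=4m^2(m^2-10)$ vanishes only for $m=0$.
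\end{proof}

\section{Bifurcations of the Clifford torus}\label{sec:bif}

\begin{definition}[\cite{Rod26}]
A number $\tau_*>0$ is a \emph{$K$--invariant bifurcation parameter} if there is a continuous path $t\mapsto(\tau(t),u_t)\in(0,\infty)\times\CK$, $|t|<\delta$, equal to $(\tau_*,0)$ at $t=0$, such that $\Sigma_{u_t}$ is Willmore in $\Sph^3_{\tau(t)}$ and $u_t\ne0$ for $t\ne0$.
\end{definition}

\begin{theorem}\label{thm:main}
The $K$--invariant bifurcation parameters of the Clifford torus are exactly the numbers $\tau_m$, $m\ge0$, of Lemma \ref{lem:roots}. For each $m$ there are a neighbourhood $\U_m$ of $(\tau_m,0)$ in $(0,\infty)\times\CK$ and a smooth path
\[
\gamma_m\colon(-\delta_m,\delta_m)\to\U_m,\qquad\gamma_m(t)=(\tau_m(t),u_t),
\]
with $\gamma_m(0)=(\tau_m,0)$ and $u_t(0)=t$, such that $\Sigma_{u_t}$ is an embedded $K$--invariant Willmore torus in $\Sph^3_{\tau_m(t)}$. Moreover:
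\begin{enumerate}
\item[$(a)$] If $(\tau,u)\in\U_m$ and $\Sigma_u$ is Willmore in $\Sph^3_\tau$, then $u=0$ or $(\tau,u)$ lies on $\gamma_m$.
\item[$(b)$] The variational field of $t\mapsto\Sigma_{u_t}$ at $t=0$ is $\cos\big(m(\theta+\varphi)\big)N$.
\item[$(c)$] For $m\ge2$ and $t\ne0$, the torus $\Sigma_{u_t}$ is not flat. In particular, no isometry of $\Sph^3_{\tau_m(t)}$ carries it to a Hopf torus.
\item[$(d)$] $\gamma_0(t)=\big(\sqrt{2+\tan^22t},\,t\big)$. For $t<0$ this is the Hopf torus
\[
\widetilde\Sigma_\tau=\Big\{|z|^2=\frac12+\frac12\sqrt{\frac{\tau^2-2}{\tau^2-1}}\Big\},\qquad\tau=\tau_0(t),
\]
and for $t>0$ it is the image of $\widetilde\Sigma_\tau$ under $(z,w)\mapsto(w,z)$.
\item[$(e)$] $\gamma_1(t)=\big(1,\,\frac12\arctan(\tan2t\,\cos s)\big)$. These tori are congruent to the Clifford torus in the round sphere.
\end{enumerate}
\end{theorem}

\begin{remark}
For small $\delta_m$ the branch lies in any prescribed tubular neighbourhood of the Clifford torus. As in \cite[Theorem 6.2]{Rod26}, the uniqueness in $(a)$ concerns $K$--invariant graphs. Some symmetry must be assumed, since small unitary transformations move the Clifford torus to other Willmore graphs.
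\end{remark}

The analytic part of the theorem is the following statement about ordinary differential equations.

\begin{proposition}\label{prop:shoot}
Let $u''''=F(\tau,u,u',u'',u''')$ be a smooth family of equations, invariant under $s\mapsto-s$ and solved by $u=0$. Write the linearized equation at $u=0$ as $\Lin_\tau v=0$, where $\Lin_\tau=a_4\partial_s^4+a_2\partial_s^2+a_0$, the $a_i$ are smooth functions of $\tau$, and $a_4>0$. Define $\lambda_n(\tau)$, for integers $n\ge0$, by $\Lin_\tau\cos ns=\lambda_n(\tau)\cos ns$. Fix $\tau_*$.
\begin{enumerate}
\item[(i)] If no $\lambda_n(\tau_*)$ vanishes, then all solutions $(\tau,u)\in\R\times\CK$ near $(\tau_*,0)$ have $u=0$.
\item[(ii)] Suppose that $\lambda_m(\tau_*)=0$ for exactly one $m$, and that $\lambda_m'(\tau_*)\ne0$. Then the solutions in some neighbourhood $\U\subset\R\times\CK$ of $(\tau_*,0)$ are the pairs $(\tau,0)$ and the points of a smooth path $(\tau(t),u_t)$, $|t|<\delta$, with
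\[
(\tau(0),u_0)=(\tau_*,0),\qquad u_t(0)=t,\qquad\partial_tu_t\big|_{t=0}=\cos ms .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The shooting map.} For $y\in\R^2$, let $U=U(\tau,y;s)$ be the solution with $(U,U'')(0)=y$ and $U'(0)=U'''(0)=0$. For $(\tau,y)$ in a small ball about $(\tau_*,0)$, it exists for $|s|\le2\pi$ and is smooth in all its arguments. It is even, and every even solution has initial data of this form. Set
\[
\Phi(\tau,y)=\big(U'(\pi),U'''(\pi)\big).
\]
The $3$--jets of an even function at $-\pi$ and $\pi$ agree exactly when its first and third derivatives vanish at $\pi$. So the zeros of $\Phi$ correspond to the even $2\pi$--periodic solutions. Since $\Phi(\tau,0)=0$, we have
\[
\Phi(\tau,y)=B(\tau,y)\,y,\qquad B(\tau,y)=\int_0^1D_y\Phi(\tau,\xi y)\,d\xi .
\]

Here $B(\tau,0)y=(v'(\pi),v'''(\pi))$, where $v$ is the even solution of $\Lin_\tau v=0$ with $(v,v'')(0)=y$. Thus $\ker B(\tau_*,0)$ consists of the initial data of the even periodic solutions of $\Lin_{\tau_*}v=0$. By Fourier series, these solutions are spanned by the functions $\cos ns$ with $\lambda_n(\tau_*)=0$. In case (i), $B$ is therefore invertible near $(\tau_*,0)$, which proves (i). In case (ii), the kernel is spanned by $(1,-m^2)$.

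\medskip
\emph{Existence.} Define
\[
\Psi(t,\tau,c)=B\big(\tau,(t,tc)\big)(1,c),\qquad\text{so that}\qquad\Phi\big(\tau,(t,tc)\big)=t\,\Psi(t,\tau,c).
\]
Then $\Psi(0,\tau_*,-m^2)=0$. We claim that the $2\times2$ differential of $\Psi$ in $(\tau,c)$ is invertible at this point.

Let $(\dot\tau,\dot c)$ lie in its kernel. Let $v^\eta$ be the even solution of $\Lin_{\tau_*+\eta\dot\tau}v=0$ with $(v,v'')(0)=(1,-m^2+\eta\dot c)$, and put $\dot v=\partial_\eta v^\eta|_{\eta=0}$. Then $\dot v$ is even and, since $v^0=\cos ms$,
\[
\Lin_{\tau_*}\dot v=-\dot\tau\,\lambda_m'(\tau_*)\cos ms,\qquad(\dot v,\dot v'')(0)=(0,\dot c),\qquad\dot v'(\pi)=\dot v'''(\pi)=0 .
\]
Multiply the equation by $\cos ms$ and integrate by parts over $[-\pi,\pi]$. The boundary terms cancel and $\Lin_{\tau_*}\cos ms=0$, so the left side gives zero. Hence $\dot\tau=0$. Now $\dot v$ is an even periodic solution of $\Lin_{\tau_*}\dot v=0$, and so a multiple of $\cos ms$. As $\dot v(0)=0$, we get $\dot v=0$ and $\dot c=0$. This proves the claim.

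By the implicit function theorem, the zeros of $\Psi$ near $(0,\tau_*,-m^2)$ form a smooth curve $(t,\tau(t),c(t))$. Put $u_t=U\big(\tau(t),(t,tc(t));\cdot\big)$. This is an even periodic solution, smooth in $(t,s)$, so $t\mapsto u_t$ is a smooth path in $\CK$. We have $u_t(0)=t$. Since $U(\tau,0;\cdot)=0$ for all $\tau$, also $\partial_tu_t|_{t=0}=D_yU(\tau_*,0;\cdot)(1,-m^2)=\cos ms$.

\medskip
\emph{Uniqueness.} Let $(\tau^j,y^j)\to(\tau_*,0)$ be zeros of $\Phi$ with $y^j\ne0$. Since $B(\tau^j,y^j)y^j=0$, every limit point of $y^j/|y^j|$ is a multiple of $(1,-m^2)$. So, for large $j$, we have $y^j=t^j(1,c^j)$ with $0\ne t^j\to0$ and $c^j\to-m^2$. Then $\Psi(t^j,\tau^j,c^j)=0$, and these points eventually lie on the curve found above.

Hence $(\tau_*,0)$ has an open neighbourhood $\mathcal O\subset\R^3$ in which every zero of $\Phi$ with $y\ne0$ comes from that curve. For all sufficiently small $\delta$, the set
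\[
\U=\big\{(\tau,u):\ (\tau,u(0),u''(0))\in\mathcal O,\ |u(0)|<\delta\big\}
\]
has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:ode} and \ref{lem:lin}, Proposition \ref{prop:shoot} applies to \eqref{eq:EL}. By Lemma \ref{lem:roots}, we are in case (ii) at each $\tau_m$ and in case (i) at every other parameter. This gives the set of bifurcation parameters, the paths $\gamma_m$, and properties $(a)$ and $(b)$. Below we decrease $\delta_m$ when necessary, and shrink $\U_m$ with it.

\medskip
$(c)$ A surface with a Killing field of length $\mu>0$ has, locally, a metric $d\ell^2+\mu(\ell)^2d\vartheta^2$, with Gauss curvature $-\mu_{\ell\ell}/\mu$. Taking the field $V$, we see that Hopf tori are flat. On $\Sigma_u$ take the field $\partial_\sigma$, so that $d\ell=\mu\nu\,ds$ by \eqref{eq:hat}. If $\Sigma_u$ is flat, then $\mu$ is an affine and periodic function of $\ell$, hence constant. For $\tau\ne1$, \eqref{eq:coeff} then forces $\sin^22u$, and therefore $u$, to be constant. But for $m\ge2$ and small $t\neq0$ we have $\tau_m(t)>1$, and $u_t=t\cos ms+O(t^2)$ is not constant.

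\medskip
$(d)$ On a level set of $r$, the forms $e^1=\cos2r\,d\sigma$ and $e^2=\tau(\frac12ds-\sin2r\,d\sigma)$ are orthonormal, with $\partial_re^1=-2\tan2r\,e^1$ and $\partial_re^2=-2\tau e^1$. The second fundamental form is half the $r$--derivative of the induced metric, so $|\mathring A|^2=2\tan^22r+2\tau^2$. The area is $2\pi^2\tau\cos2r$. By Lemma \ref{lem:energy},
\begin{equation}\label{eq:const}
L(\tau,r,0,0)=2\tau\big(\sec2r+(\tau^2-1)\cos2r\big).
\end{equation}
A constant $u=t$ solves \eqref{eq:EL} exactly when it is a critical point of this function of $r$. For $t\ne0$ this means $\sec^22t=\tau^2-1$. These solutions tend to $(\sqrt2,0)$ as $t\to0$ and satisfy $u(0)=t$, so by $(a)$ they are the points $\gamma_0(t)$. On them, $|z|^2=\frac12(1-\sin2t)$ and $\sin^22t=(\tau^2-2)/(\tau^2-1)$.

\medskip
$(e)$ The map $(z,w)\mapsto(Z,W)=(z\cos t+\bar w\sin t,\ w\cos t-\bar z\sin t)$ is an isometry of the round sphere, and
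\[
|W|^2-|Z|^2=\cos2t\,\sin2r-\sin2t\,\cos2r\,\cos s .
\]
For small $t$, the preimage of the Clifford torus is therefore the graph $\tan2r=\tan2t\,\cos s$. It is $K$--invariant, Willmore for $\tau=1$, and has $u(0)=t$. By $(a)$ it is $\gamma_1(t)$.
\end{proof}

\section{Final remarks}\label{sec:final}

Rodrigues also showed that the family $\widetilde\Sigma_\tau$, $\tau>\sqrt2$, has exactly two $K$--invariant bifurcation parameters \cite[Section 6]{Rod26}. To recover this, only the linearization has to be recomputed.

\medskip
Put $\varepsilon=\tau^2-1>1$. The torus $\widetilde\Sigma_\tau$ is the level $r=r_\tau<0$ with $\sec^22r_\tau=\varepsilon$, and its invariant normal graphs are the tori $\Sigma_{r_\tau+u}$. At a constant solution, the linearization of $E$ multiplies $\cos ms$ by
\[
L_{u''u''}\,m^4+(L_{u'u'}-2L_{uu''})\,m^2+L_{uu}.
\]
Let $\kappa_0=-q_r/(pq)=2(2\tau^2-\mu^2)\mu^{-1}\tan2r$. From \eqref{eq:L}, at $u'=u''=0$,
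\[
L_{u''u''}=\frac{2p^2}{q^3},\qquad L_{u'u'}-2L_{uu''}=\frac{p^2}{q}\big(4b^2-\kappa_0^2-4\mu\,\partial_r\kappa_0\big).
\]
At $r=r_\tau$ we have $\mu^2=\varepsilon$ and $q=\frac12\tau\varepsilon^{-3/2}$. Using \eqref{eq:coeff} and \eqref{eq:const}, we find
\[
4b^2-\kappa_0^2=\frac{32}\varepsilon-24\varepsilon,\qquad
\mu\,\partial_r\kappa_0=4\Big(\varepsilon^2-\varepsilon+1+\frac2\varepsilon\Big),\qquad
L_{uu}=16\tau\sqrt\varepsilon\,(\varepsilon-1).
\]
The multiplier is therefore $16\sqrt\varepsilon\,\tau^{-3}P_m(\varepsilon)$, where
\[
P_m(\varepsilon)=(m^2-1)^2\varepsilon^3-(3m^2-1)\varepsilon^2-(3m^2+1)\varepsilon-(2m^2+1).
\]

On $(1,\infty)$ we have $P_0=(\varepsilon+1)^2(\varepsilon-1)>0$ and $P_1<0$. For $m\ge2$, the function $P_m/\varepsilon^3$ has positive derivative, a positive limit at infinity, and the value $m^2(m^2-10)$ at $\varepsilon=1$. So it has a zero in $(1,\infty)$ exactly when $m\in\{2,3\}$, and that zero is unique and simple. The two zeros differ, because $P_2(2)<0<P_3(2)$.

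\medskip
Proposition \ref{prop:shoot}, applied to the equation $E(\tau,r_\tau+u)=0$, now gives exactly two bifurcation parameters $\sqrt2<\tilde\tau_3<\sqrt3<\tilde\tau_2$. From each $\tilde\tau_m$ issues a smooth, locally unique branch with $u_t=t\cos ms+O(t^2)$. By the proof of $(c)$, its tori are not flat for small $t\ne0$, so they are not congruent to Hopf tori.

\end{document}
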